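\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Distance graphs in dense subsets of the lattice]{Distance graphs of bounded degree \\ in dense subsets of the integer lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a subset of $\Z^d$ of positive upper Banach density contains a copy of every uniformly non-degenerate distance graph of maximum degree $\Delta$, at all large scales satisfying a divisibility condition, as soon as $d\ge 2\Delta+7$. The dimension, the modulus and the smallest admissible scale are independent of the number of vertices, and the graph may be infinite. For graphs of bounded degree this gives the lattice analogue of a theorem of N. Lyall and \'{A}. Magyar on dense subsets of $\R^d$.
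\end{abstract}

\maketitle

\section{Introduction}

A basic question of geometric Ramsey theory asks which patterns of distances occur in every set of positive density. In the lattice $\Z^d$ this is also a Diophantine question. For a single distance and the whole lattice it is the problem of writing an integer as a sum of $d$ squares, and the set $m\Z^d$ shows that in general a divisibility condition has to be imposed. When the distances are prescribed along the edges of a graph, one faces a system with one quadratic equation for each edge. It is then natural to ask whether the dimension must grow with the size of the graph, or only with its degree.

In \cite{M1}, \'{A}. Magyar proved that if $d\ge5$ and $A\subseteq\Z^d$ has positive upper density, then all large multiples of some integer are squared distances between points of $A$. In \cite{M2} he obtained the corresponding result for $k$-dimensional simplices when $d\ge 2k+5$, a lattice version of a theorem of J. Bourgain \cite{Bo}. Trees were treated for $d\ge5$ by K. Bulinski \cite{Bu}, and by N. Lyall and \'{A}. Magyar \cite{LM1}. For measurable subsets of $\R^d$ much more is known: by \cite{LM2}, every set of positive upper density contains all large dilates of every proper $k$-degenerate distance graph when $d\ge k+1$. As far as we know, there was no result in $\Z^d$ for general graphs with cycles in a dimension independent of the number of vertices.

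We obtain such a result for all graphs of bounded degree. A \emph{framework} $(G,p)$ is a finite or countable simple graph $G=(V,E)$ together with points $p_v\in\R^d$ $(v\in V)$. We write $|\cdot|$ for the Euclidean norm, and call the framework \emph{$(P,\eta)$-proper} if for every $v\in V$ and all real numbers $t_u$ we have
$$
|p_v|\le P\qquad\text{and}\qquad \Big|\sum_{u:\,uv\in E}t_u(p_u-p_v)\Big|\ge \eta P\Big(\sum_{u:\,uv\in E}t_u^2\Big)^{1/2}.
$$
Thus the edges at each vertex are quantitatively linearly independent. The \emph{upper Banach density} of $A\subseteq\Z^d$ is $\lim_{M\to\infty}\max_t M^{-d}|A\cap(t+\{1,\ldots,M\}^d)|$.

\begin{thm}\label{main}
Let $\Delta\ge1$, $d\ge2\Delta+7$ and $0<\delta,\eta<1$. There exist $m\in\mathbb N$ and $\rho>0$, depending only on $d,\Delta,\delta,\eta$, with the following property. If $A\subseteq\Z^d$ has upper Banach density at least $\delta$ and $P\ge P_0(A,\Delta,\delta,\eta)$, then there is $t\in\Z^d$ for which the following holds.

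Let $(G,p)$ be any $(P,\eta)$-proper framework of maximum degree at most $\Delta$, and let $\lambda_{uv}\in m\Z$ satisfy $\big|\lambda_{uv}-|p_u-p_v|^2\big|\le\rho P^2$ $(uv\in E)$. Then there are points $x_v\in A$ with
$$
|x_u-x_v|^2=\lambda_{uv}\quad(uv\in E),\qquad |x_v-t-p_v|\le\eta P\quad(v\in V).
$$
If $|V|\le\rho P^{d-2\Delta}$, the points $x_v$ may be taken to be distinct.
\end{thm}

Applying the theorem to the dilates of a fixed framework, we obtain the analogue of the result of \cite{LM2}.

\begin{cor}\label{cor1}
Let $d\ge2\Delta+7$. Let $(G,p)$ be a finite framework of maximum degree at most $\Delta$ whose squared edge lengths are integers, and in which the edges at each vertex are linearly independent. If $A\subseteq\Z^d$ has positive upper Banach density, then there is $m\in\mathbb N$ such that, for every large integer $\lambda$, the set $A$ contains distinct points $x_v$ with $|x_u-x_v|^2=\lambda m|p_u-p_v|^2$ $(uv\in E)$.
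\end{cor}

When the prescribed lengths are nearly equal, Lemma \ref{unit} below removes the geometric hypothesis.

\begin{cor}\label{cor2}
Let $d\ge2\Delta+7$ and $\delta>0$. There exist $m\in\mathbb N$ and $\rho>0$, depending only on $d,\Delta,\delta$, with the following property. Let $A\subseteq\Z^d$ have upper Banach density at least $\delta$, and let $\lambda\ge\lambda_0(A,\Delta,\delta)$. Then for every finite or countable graph of maximum degree at most $\Delta$, and every choice of $\lambda_{uv}\in m\Z\cap[\lambda,(1+\rho)\lambda]$, the equations $|x_u-x_v|^2=\lambda_{uv}$ $(uv\in E)$ have a solution with all $x_v\in A$.
\end{cor}

The complete graph on $\Delta+1$ vertices requires $d\ge\Delta$, so the dimension has the correct order of magnitude. We do not claim that the constant is optimal, and for simplices and trees the results quoted above need fewer dimensions. We also do not treat graphs of bounded degeneracy and unbounded degree. For these Corollary \ref{cor2} is false, even when $A=\Z^d$. Indeed, take a star with edges of equal length and so many leaves that two of them must coincide, and join each pair of leaves to a new vertex by two edges of different lengths.

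Each of our equations has rank $d$, while the number of equations is unbounded. The theorems of B. J. Birch \cite{B} and S. L. Rydin Myerson \cite{RM} need the rank to grow with the number of equations, and that of W. Kim and K. Yeon \cite{KY} concerns smooth complete intersections. Like Kim and Yeon, we estimate a fractional moment of the exponential sum by the method of A. Eskin, G. Margulis and S. Mozes \cite{EMM}. In place of smoothness we use a rank inequality for every subspace of the pencil. This handles graphs of bounded size, and shows that a random greedy embedding is unlikely to fail at any given vertex. The Lov\'asz local lemma \cite{EL} then removes the dependence on the size of the graph.

Section \ref{sec rank} contains the rank inequality. In Section \ref{sec reg} we make the set $A$ uniformly distributed, and we choose a residue class and a real neighbourhood for each vertex. The moment estimate for lattices is proved in Section \ref{sec tech}. Sections \ref{sec minor} and \ref{sec major} deal with the minor and the major arcs, and the embedding is constructed in Section \ref{sec proof}. We assume $d\ge2\Delta+7$ throughout, and write $e(x)=e^{2\pi ix}$, $\T=\R/\Z$, and $\|x\|$ for the distance from $x\in\R$ to $\Z$.

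\section{Properties of distance systems}\label{sec rank}

Let $H$ be a graph on $\{1,\ldots,n\}$ with $r$ edges and maximum degree at most $\Delta+1$. Put $N=dn$, and define $F:\R^N\to\R^r$ by
$$
F(x_1,\ldots,x_n)=\big(|x_i-x_j|^2\big)_{ij\in E(H)}.
$$
For $\alpha\in\R^r$, let $B_\alpha$ be the Hessian matrix of $\alpha\cdot F$. Then $B_\alpha=M_\alpha\otimes I_d$, where $M_\alpha$ is a symmetric $n\times n$ matrix whose off-diagonal entry at $(i,j)$ is $-2\alpha_{ij}$ if $ij$ is an edge and $0$ otherwise. We set
$$
\kappa=\frac{2d}{\Delta+3}>4,\qquad \theta=\frac2\kappa<\frac12 .
$$
The next lemma bounds from below a variant of W. M. Schmidt's $h$-invariant \cite{S}, for all subspaces of the pencil at once. A bound of this kind for semistable systems of cubic forms is used by R. Dietmann and T. D. Wooley \cite{DW}.

\begin{lem}\label{rank}
Let $\mathcal A\subseteq\R^r$ and $X,X'\subseteq\R^N$ be subspaces such that $x'\cdot B_\alpha x=0$ for all $\alpha\in\mathcal A$, $x\in X$ and $x'\in X'$. Then
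$$
\codim X+\codim X'\ge\kappa\dim\mathcal A.
$$
\end{lem}

\begin{proof}
The map $\alpha\mapsto M_\alpha$ is injective, so we may regard $\mathcal A$ as a space of symmetric matrices supported on the diagonal and on the edges of $H$. We prove the inequality for every such space.

Let $D_t=\operatorname{diag}(t^{3},t^{9},\ldots,t^{3^n})$. The hypothesis is preserved if we replace $\mathcal A$ by $D_t\mathcal AD_t$ and apply $D_t^{-1}\otimes I_d$ to $X$ and $X'$. As $t\to0$, these three subspaces converge in their Grassmannians. The limits satisfy the hypothesis and are fixed by the action, so we may assume that $\mathcal A$, $X$ and $X'$ are fixed. The numbers $3^i+3^j$ $(i\le j)$ are distinct. Hence $X=\bigoplus X_i$ and $X'=\bigoplus X_i'$ with $X_i,X'_i\subseteq\R^d$, and $\mathcal A$ has a basis of matrices $E_{ij}+E_{ji}$, where $ij$ is an edge or $i=j$.

Put $c_i=\codim X_i+\codim X_i'$. For each matrix of this basis we have $X_i\perp X_j'$ and $X_j\perp X_i'$, whence $c_i+c_j\ge2d$. On summing over the basis, each $c_i$ is counted at most $(\Delta+1)+2$ times. This gives $(\Delta+3)\sum_ic_i\ge2d\dim\mathcal A$.
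\end{proof}

Our second lemma constructs an orthogonal representation in general position, in the manner of \cite{LSS}. Corollary \ref{cor2} follows on dilating it by $P=(\lambda/2)^{1/2}$ and applying Theorem \ref{main}.

\begin{lem}\label{unit}
There is $\eta=\eta(d,\Delta)>0$ such that every finite or countable graph of maximum degree at most $\Delta$ has a $(1,\eta)$-proper framework in $\R^d$ with all edges of length $\sqrt2$.
\end{lem}

\begin{proof}
We choose unit vectors $p_v$ one at a time. Let $X$ be the orthogonal complement of the vectors already assigned to neighbours of $v$, so that $\dim X\ge\Delta+1$. The vertex $v$ lies in at most $\Delta+1$ closed neighbourhoods, and in each of them at most $\Delta$ vectors have been chosen. For each such neighbourhood take a unit vector $\nu\in X$ orthogonal to those vectors. By considering a random unit vector in $X$, we find $p_v\in X$ with $|p_v\cdot\nu|\gg_{d,\Delta}1$ for all these $\nu$. At the end, adjacent vectors are orthogonal, and the Gram determinant of each closed neighbourhood is $\gg_{d,\Delta}1$. The lemma follows.
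\end{proof}

\section{Regularization lemmas}\label{sec reg}

We begin with the set $A$. Lemma \ref{uniform} is a density increment argument of the kind used in \cite{M1,LM1}.

\begin{defn}
Let $K\in\mathbb N$. A function $f:\Z^d\to[-1,1]$ is \emph{$K$-uniform at scale $P$} if
$$
\Big|\sum_{y\in\Z^d}f(y)g(y/P)\chi(y)\Big|\le P^d/K
$$
whenever $g$ and $\chi$ are complex functions bounded by $1$, the function $g$ is $K$-Lipschitz and supported in $\{|z|\le2\}$, and $\chi$ is periodic modulo $K$.
\end{defn}

\begin{lem}\label{uniform}
For each $K$ there is $m_0=m_0(K,d)$ with the following property. If $A$ has upper Banach density at least $\delta$, then there are $m_1\mid m_0$ and $\delta'\in[\delta,1]$ such that, for every large $P$ and some $t=t(P)\in\Z^d$, the function $f(y)=1_A(t+m_1y)-\delta'$ is $K$-uniform at scale $P$.
\end{lem}

\begin{proof}
Let $\delta(k,M)=\max_tM^{-d}|A\cap(t+k\{1,\ldots,M\}^d)|$. By tiling large cubes with smaller ones we see that $\delta(k)=\lim_M\delta(k,M)$ exists and equals $\inf_M\delta(k,M)$, and that $\delta(k)\le\delta(kL)$ for $L\in\mathbb N$. Let $L$ be a large multiple of $K$. There is $0\le j<L$ with $\delta(L^{j+1})\le\delta(L^j)+1/L$. Put $m_0=L^L$, $m_1=L^j$ and $\delta'=\delta(m_1)$.

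Let $M=\lceil5P/L^2\rceil$, and let $\mathcal C$ be a cube of $(L^2M)^d$ lattice points containing all those with $|y|\le2P$. We can choose $t$ so that $\sum_{y\in\mathcal C}f(y)\ge0$. Split $\mathcal C$ into cells of the form $s+L\{1,\ldots,M\}^d$. For large $P$ the mean of $f$ on each cell is at most $2/L$, and therefore
$$
\sum_{\text{cells}}\Big|\sum_{y\in\text{cell}}f(y)\Big|\le4|\mathcal C|/L.
$$
On each cell $\chi$ is constant and $g(y/P)$ varies by $O_d(K/L)$. The sum in the definition is thus $O_d(KP^d/L)$, which is at most $P^d/K$ when $L$ is large in terms of $K$ and $d$.
\end{proof}

For the rest of this section $G$ is a finite graph of maximum degree at most $\Delta$. We fix a proper colouring $c:V\to\{1,\ldots,\Delta+1\}$, and denote by $N^-(v)$ the set of neighbours of $v$ of smaller colour. For $w\ge2$ we put
\begin{equation}\label{W}
W=2\prod_{p\le w}p .
\end{equation}

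\begin{lem}\label{residues}
There are $b_v\in\Z^d$ $(v\in V)$ such that $2W$ divides $|b_u-b_v|^2$ for every edge $uv$, and such that for every $v$ the vectors $b_v-b_u$ $(u\in N^-(v))$ are linearly independent modulo each prime $p\mid W$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem it suffices to work over $\Z_p$ for one prime $p$. Let $\mathcal L=\Z_p^{2\Delta+4}$ if $p$ is odd, and $\mathcal L=\{x\in\Z_2^{2\Delta+5}:\sum x_i=0\}$ if $p=2$. Then $\mathcal L$ is a direct summand of $\Z_p^d$ of rank $2\Delta+4$, on which the quadratic form $|x|^2/2$ is integral. The scalar product on $\mathcal L$ is unimodular, its determinant being $1$ or $2\Delta+5$ respectively.

We choose $b_v\in\mathcal L$ in order of increasing colour, so that $|b_v|^2=0$, adjacent vectors are orthogonal, and the vectors chosen so far in each set $N^-(v')\cup\{v'\}$ are linearly independent modulo $p$. These properties imply the lemma.

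Suppose that $|N^-(v)|=k$. The vectors of $\mathcal L/p\mathcal L$ orthogonal to all $b_u$ $(u\in N^-(v))$ form a space of dimension $2\Delta+4-k$. By Warning's second theorem, it contains at least $p^{2\Delta+2-k}$ zeros of $|x|^2/2$. We must avoid at most $\Delta-k+1$ subspaces of dimension at most $\Delta$, and this is possible because $(\Delta-k+1)p^\Delta<p^{2\Delta+2-k}$. At the resulting point the equations $|x|^2/2=0$ and $x\cdot b_u=0$ $(u\in N^-(v))$ have linearly independent gradients modulo $p$. Hensel's lemma now provides $b_v$.
\end{proof}

Fix a smooth function $\phi:\R^d\to[0,1]$ supported in $\{|z|\le1\}$ and equal to $1$ on $\{|z|\le1/2\}$.

\begin{lem}\label{real}
There are $0<\rho_0<\rho_1<\cdots<\rho_{\Delta+1}\le\eta$ and $0<c_0<1$, depending only on $d,\Delta,\eta$, with the following property. Let $(G,\pi)$ be $(1,\eta)$-proper, let $\big|\mu_{uv}-|\pi_u-\pi_v|^2\big|\le\rho_0$ $(uv\in E)$, and put $\phi_v(y)=\phi((y-\pi_v)/\rho_{c(v)})$. Suppose that $|z_u-\pi_u|\le2\rho_{c(u)}$ for $u\in N^-(v)$. Then
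\begin{equation}\label{map}
y\mapsto\big(|y-z_u|^2\big)_{u\in N^-(v)}
\end{equation}
is a submersion on the support of $\phi_v$. Let $J_v(z)$ be the density at $(\mu_{uv})_{u\in N^-(v)}$ of the image of $\phi_v(y)\,dy$ under this map. Then $J_v(z)\ge c_0$, and $J_v$ and its derivatives of each order are bounded in terms of that order and $d,\Delta,\eta$.
\end{lem}

\begin{proof}
Let $k=|N^-(v)|$. Adjoin to (\ref{map}) the $d-k$ coordinates of $y-\pi_v$ along an orthonormal basis of the orthogonal complement of the vectors $\pi_v-\pi_u$ $(u\in N^-(v))$. Call the resulting map $\Psi_z$. Since the framework is proper, we can choose $\rho_{\Delta+1}$ so small that $\Psi_z$ is a diffeomorphism from $\{|y-\pi_v|<2\rho_{\Delta+1}\}$ onto its image, with uniform bounds for the derivatives of $\Psi_z$ and $\Psi_z^{-1}$ in all variables, including $z$. We then have
$$
J_v(z)=\int_{\R^{d-k}}\big(\phi_v\,|\det D\Psi_z|^{-1}\big)\big(\Psi_z^{-1}(\mu,s)\big)\,ds,
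$$
where $\mu=(\mu_{uv})_{u\in N^-(v)}$ and the integrand is $0$ outside the image of $\Psi_z$. This gives the upper bounds.

The image of the ball on which $\phi_v=1$ contains a ball of radius $\gg\rho_{c(v)}$ about $\Psi_z(\pi_v)$. Moreover $|\Psi_z(\pi_v)-(\mu,0)|\ll\rho_{c(v)-1}$. If each $\rho_{i-1}$ is chosen sufficiently small in terms of $\rho_i$, it follows that $J_v(z)\gg\rho_{c(v)}^{d}$.
\end{proof}

\section{Technical Estimates}\label{sec tech}

We return to the notation of Section \ref{sec rank}, with $r\ge1$. In Sections \ref{sec tech}--\ref{sec major} implicit constants may depend on $H$, $d$ and $\Delta$. For $T\ge1$ and $\alpha\in\R^r$, define a linear map of $\R^N\times\R^N$ by
$$
g(T,\alpha)(x,y)=\big(x/T,\ T(y+B_\alpha x)\big).
$$
These maps have determinant $1$, and
\begin{equation}\label{comp}
g(T',\gamma)\,g(T,\alpha)=g(TT',\alpha+\gamma/T^2).
\end{equation}
For $L\in\mathbb N$, let $\Gamma(L)=L^{-2}\{0,1,\ldots,L^2-1\}^r$.

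\begin{lem}\label{local}
There is a constant $C$, and for each integer $M\ge2$ a constant $C_M$, such that for $L=M^k$ and every non-zero decomposable $\mathbf v\in\bigwedge^j\R^{2N}$ $(0\le j\le2N)$ we have
$$
\sum_{\alpha\in\Gamma(L)}\Big(\frac{L^N|g(L,\alpha)\mathbf v|}{|\mathbf v|}\Big)^{-\theta}\le C_MC^k.
$$
\end{lem}

\begin{proof}
Implicit constants in this proof are independent of $M$, unless indicated. Let $\mathcal V$ be the subspace defined by $\mathbf v$. Given $\alpha$, diagonalize the quadratic form $|y|^2$ on $g(1,\alpha)\mathcal V$ in an orthonormal basis $(x_l,y_l)$, $1\le l\le j$. The $x_l$ are then mutually orthogonal, and so are the $y_l$. We call $s_l=|y_l|/|x_l|\in[0,\infty]$ the slope of $(x_l,y_l)$. The vectors $(x_l/T,Ty_l)$ form an orthogonal basis of $g(T,\alpha)\mathcal V$, with slopes $T^2s_l$.

Say that $i\in\{0,\ldots,k-1\}$ is \emph{regular} for $\alpha$ if no $M^{2i}s_l$ lies in $(M^{-2},M^2)$. At most $4N$ indices are irregular. For regular $i$, let $a_i$ be the number of $l$ with $M^{2i}s_l\le M^{-2}$, and let $b_i=j-a_i$. Both numbers are at most $N$. The \emph{type} of $\alpha$ is the set of regular indices together with the numbers $a_i$, so there are at most $(N+2)^k$ types.

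When $T$ passes from $M^i$ to $M^{i+1}$, the length of each basis vector is multiplied by at least $1/M$, and by at least $M/2$ if its slope is at least $1$. Also $|g(1,\alpha)\mathbf v|\gg|\mathbf v|$. Hence
\begin{equation}\label{growth}
\frac{L^N|g(L,\alpha)\mathbf v|}{|\mathbf v|}\gg_M2^{-Nk}\prod_{i\text{ regular}}M^{N-a_i+b_i}.
\end{equation}

We now count the $\alpha$ of a given type by means of their digits in base $M^2$. Let $i$ be regular, and let $\alpha,\alpha'$ be of this type and have the same first $i$ digits. Then $\gamma=M^{2i}(\alpha'-\alpha)$ lies in $[-1,1]^r$, and $g(M^i,\alpha')=g(1,\gamma)g(M^i,\alpha)$ by (\ref{comp}). The space $g(M^i,\alpha)\mathcal V$ is within $O(M^{-2})$ of $X\times Y$ in the Grassmannian, where $X$ is spanned by the $a_i$ vectors $x_l$ of small slope and $Y$ by the $b_i$ vectors $y_l$ of large slope. Define $X'$ and $Y'$ in the same way for $\alpha'$. It follows that $g(1,\gamma)$ maps each unit vector of $X\times Y$ to within $O(M^{-2})$ of $X'\times Y'$.

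The map $g(1,\gamma)$ fixes the vectors $(0,y)$, and $\dim Y=\dim Y'$. Thus $Y$ and $Y'$ are within $O(M^{-2})$ of each other. Considering the vectors $(x,0)$, we deduce that
\begin{equation}\label{constraint}
\Pi_{Y^\perp}B_\gamma\Pi_X=O(M^{-2}),
\end{equation}
where $\Pi$ denotes orthogonal projection. The left side is linear in $\gamma$. By Lemma \ref{rank} its kernel has dimension at most $s=\lfloor(N-a_i+b_i)/\kappa\rfloor$, for all $X,Y$ of dimensions $a_i,b_i$. Since Grassmannians are compact, all but $s$ of its $r$ singular values are $\gg1$. For fixed $\alpha$, the relation (\ref{constraint}) therefore confines $\gamma$ to an $O(M^{-2})$-neighbourhood of a subspace of dimension at most $s$. So the next digit of $\alpha'$ takes
$$
\ll M^{2s}\le M^{\theta(N-a_i+b_i)}
$$
values. At an irregular index it takes at most $M^{2r}$ values. We multiply these bounds over $i$, compare with (\ref{growth}), and sum over the types. This proves the lemma.
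\end{proof}

For a unimodular lattice $\Lambda\subseteq\R^{2N}$, let $h_j(\Lambda)$ be the reciprocal of the least covolume of a sublattice of rank $j$, so that $h_0=h_{2N}=1$. Put $h(\Lambda)=\max_jh_j(\Lambda)$. If $\mathbf v,\mathbf v'\in\bigwedge^j\R^{2N}$ represent distinct primitive sublattices of rank $j$, then for some $i\ge1$ we have
\begin{equation}\label{submod}
h_{j-i}(\Lambda)\,h_{j+i}(\Lambda)\ge\frac1{|\mathbf v|\,|\mathbf v'|}.
\end{equation}
This is the inequality between the covolumes of two sublattices and those of their intersection and sum \cite[Lemma 5.6]{EMM}. The following deduction is the argument of \cite[Section 5]{EMM}, which is also used in \cite{KY}.

\begin{lem}\label{moment}
For $\varepsilon>0$ and $P\ge1$, we have
$$
\int_{[0,1]^r}\big(P^{-N}h(g(P,\alpha)\Z^{2N})\big)^\theta\,d\alpha\ll_\varepsilon P^{-2r+\varepsilon}.
$$
\end{lem}

\begin{proof}
Choose $M$ and then $k$ so that $L=M^k$ satisfies $(2N+1)C_MC^k\le L^\varepsilon$. Let $\Omega\ge1$ bound the norms of $g(L,\alpha)^{\pm1}$ on all exterior powers, for $\alpha\in\Gamma(L)$. Put $\vartheta=1/(2\Omega^3)$ and
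$$
\tilde h(\Lambda)=\max_j\vartheta^{j(2N-j)}h_j(\Lambda).
$$
Fix $\Lambda$, and let $\mathbf v_j$ represent a sublattice attaining $h_j(\Lambda)$. Let $g=g(L,\alpha)$ with $\alpha\in\Gamma(L)$. Suppose that $\tilde h(g\Lambda)$ is attained at the index $j$, by the sublattice represented by $g\mathbf v'$. Then $|\mathbf v'|\le\Omega^2|\mathbf v_j|$. If $\mathbf v'\ne\pm\mathbf v_j$, then (\ref{submod}) gives
$$
\tilde h(g\Lambda)\le\Omega\,\vartheta^{j(2N-j)}h_j(\Lambda)\le\Omega^2\vartheta^{i^2}\tilde h(\Lambda)\le\tilde h(\Lambda)/(2\Omega).
$$
This contradicts $\tilde h(g\Lambda)\ge\tilde h(\Lambda)/\Omega$. Hence $\tilde h(g\Lambda)\le\tilde h(\Lambda)\max_j|\mathbf v_j|/|g\mathbf v_j|$, and Lemma \ref{local} yields
$$
\sum_{\alpha\in\Gamma(L)}\big(L^{-N}\tilde h(g(L,\alpha)\Lambda)\big)^\theta\le L^\varepsilon\tilde h(\Lambda)^\theta.
$$
By (\ref{comp}) and induction, the same inequality holds with $L$ replaced by any power $T$ of $L$, and with the same function $\tilde h$. Take $\Lambda=\Z^{2N}$ and $T\le P<LT$. If $\alpha'\in\alpha+[0,T^{-2}]^r$, then $h(g(P,\alpha')\Lambda)\ll_\varepsilon\tilde h(g(T,\alpha)\Lambda)$ by (\ref{comp}). The lemma follows.
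\end{proof}

\section{Hardy-Littlewood Circle Method: Minor Arcs}\label{sec minor}

Let $\mathcal W$ be a family of smooth real functions on $\R^N$, supported in a fixed ball, whose derivatives of each order are uniformly bounded. We may assume that it contains a non-zero non-negative function, and we allow implicit constants to depend on it. Define
$$
S_\omega(\alpha,\beta)=\sum_{x\in\Z^N}\omega(x/P)\,e(\alpha\cdot F(x)+\beta\cdot x),\qquad
\sigma(\alpha)=P^{-N}\sup_{\omega\in\mathcal W,\ \beta\in\T^N}|S_\omega(\alpha,\beta)|.
$$
The \emph{major arcs} $\mathfrak M(R)$ consist of the points $\alpha=a/q+\gamma/P^2$ of $\T^r$ with $q\le R$, $a\in(\Z/q\Z)^r$, $\gcd(a,q)=1$ and $|\gamma|_\infty\le R$. The \emph{minor arcs} are $\mathfrak m(R)=\T^r\setminus\mathfrak M(R)$.

\begin{prop}\label{minor}
There is $c_1>0$ such that
$$
\int_{\mathfrak m(P^{1/5})}\sigma(\alpha)\,d\alpha\ll P^{-2r-c_1}.
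$$
\end{prop}

\begin{proof}
We may assume that $P$ is large. Weyl differencing and Poisson summation give
\begin{equation}\label{weyl}
\sigma(\alpha)^2\ll P^{-N}\sum_{\substack{k\in\Z^N\\|k|\ll P}}\ \prod_{i=1}^N\big(1+P\|(B_\alpha k)_i\|\big)^{-2}.
\end{equation}
By Minkowski's second theorem, a unimodular lattice $\Lambda$ has $O(h(\Lambda))$ points in any unit cube. Hence $\sigma(\alpha)^2\ll P^{-N}h(g(P,\alpha)\Z^{2N})$, and Lemma \ref{moment} shows that
\begin{equation}\label{mean}
\int_{\T^r}\sigma(\alpha)^{2\theta}\,d\alpha\ll_\varepsilon P^{-2r+\varepsilon}.
\end{equation}

Now let $\alpha\in\mathfrak m(P^{1/5})$, and put $Q=(P^{1/5}/2)^{1/r}$. For each edge $ij$, Dirichlet's theorem gives coprime $a_{ij},q_{ij}$ with $q_{ij}\le P^2/Q$ and $|2q_{ij}\alpha_{ij}-a_{ij}|\le Q/P^2$. Some $q=q_{ij}$ exceeds $Q$, since otherwise $\alpha\in\mathfrak M(2Q^r)$. The matrix $B_\alpha$ has an entry $-2\alpha_{ij}$. In (\ref{weyl}) we keep only the factor belonging to its row, and sum first over the coordinate of $k$ belonging to its column. Any $\lfloor q/2\rfloor$ consecutive multiples of $2\alpha_{ij}$ are $1/(2q)$-separated modulo $1$. This inner sum is therefore
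$$
\ll(P/q+1)(q/P+1)\ll P/Q,
$$
and so $\sigma(\alpha)\ll Q^{-1/2}$. Since $2\theta<1$, the proposition follows from this bound and (\ref{mean}).
\end{proof}

\section{Hardy-Littlewood Circle Method: Major Arcs}\label{sec major}

We define
\begin{align*}
E(q,a,b)&=q^{-N}\sum_{z\bmod q}e\big((a\cdot F(z)+b\cdot z)/q\big),& E^*(q,a)&=\max_{b\in\Z^N}|E(q,a,b)|,\\
I_\omega(\gamma,\zeta)&=\int_{\R^N}\omega(z)\,e(\gamma\cdot F(z)+\zeta\cdot z)\,dz,& I^*(\gamma)&=\sup_{\omega\in\mathcal W,\ \zeta\in\R^N}|I_\omega(\gamma,\zeta)|.
\end{align*}
Sums over $a$ run over $(\Z/q\Z)^r$, subject to $\gcd(a,q)=1$. Integration by parts gives
\begin{equation}\label{parts}
I_\omega(\gamma,\zeta)\ll_D\big((1+|\gamma|)/|\zeta|\big)^D\qquad(D\in\mathbb N).
\end{equation}
Let $\alpha=a/q+\gamma/P^2$ with $q,|\gamma|_\infty\le P^{1/4}$, and write $\beta=b/q+\zeta/P$ with $|\zeta|_\infty\le P/(2q)$. By Poisson summation and (\ref{parts}), for every $D$ we have
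\begin{equation}\label{approx}
P^{-N}S_\omega(\alpha,\beta)=\sum_{k\in\Z^N}E(q,a,b+k)\,I_\omega(\gamma,\zeta-Pk/q)=E(q,a,b)I_\omega(\gamma,\zeta)+O_D(P^{-D}).
\end{equation}
Using (\ref{parts}) again for larger $\zeta$, we obtain
\begin{equation}\label{approx2}
\sigma(\alpha)=E^*(q,a)I^*(\gamma)+O_D(P^{-D}).
\end{equation}

\begin{lem}\label{tail}
The series $\sum_q\sum_aE^*(q,a)$ and the integral $\int_{\R^r}I^*(\gamma)\,d\gamma$ converge. For $1\le R\le P^{1/4}$ we have
$$
\int_{\mathfrak m(R)}\sigma(\alpha)\,d\alpha\ll R^{-c_1}P^{-2r}.
$$
\end{lem}

\begin{proof}
Let $R\ge16$, and for the moment take $P=(2R)^4$. The arcs that make up $\mathfrak M(2R)$ are disjoint, and $\mathfrak m(R)\subseteq\mathfrak m(P^{1/5})$. Proposition \ref{minor} and (\ref{approx2}) therefore give
\begin{equation}\label{dyadic}
\sum_q\sum_a\int_{R<\max(q,|\gamma|_\infty)\le2R}E^*(q,a)I^*(\gamma)\,d\gamma\ll R^{-c_1}.
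\end{equation}
This inequality does not involve $P$. Summing it dyadically, we see that the product of the series and the integral is finite. Both factors are positive, so both are finite. The last assertion follows from Proposition \ref{minor} on $\mathfrak m(P^{1/4})$, and from (\ref{approx2}) and (\ref{dyadic}) on $\mathfrak M(P^{1/4})\setminus\mathfrak M(R)$.
\end{proof}

In a torus of any dimension, we denote by $\mathfrak N(Q)$ the set of points $b/q+\zeta/P$ with $b$ integral, $q\le Q$ and $|\zeta|_\infty\le Q$.

\begin{prop}\label{twist}
Uniformly in $\omega\in\mathcal W$, $\lambda\in\Z^r$ and $\beta\in\T^N$, we have
$$
\sum_{F(x)=\lambda}\omega(x/P)\,e(\beta\cdot x)\ll P^{N-2r}.
$$
For every $\varepsilon>0$ there is $Q$ such that this sum has modulus at most $\varepsilon P^{N-2r}$ whenever $P$ is large and $\beta\notin\mathfrak N(Q)$.
\end{prop}

\begin{proof}
The sum equals $\int_{\T^r}S_\omega(\alpha,\beta)e(-\alpha\cdot\lambda)\,d\alpha$, and $\mathfrak M(R)$ has measure $O(R^{2r+1}P^{-2r})$. The first bound follows from Lemma \ref{tail} with $R=1$. If $\alpha\in\mathfrak M(R)$ and $\beta\notin\mathfrak N(Q)$ with $Q\ge R$, then $|\zeta|_\infty>Q$ in (\ref{approx}). By (\ref{parts}) and Lemma \ref{tail}, the sum is then
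$$
\ll\big(R^{-c_1}+R^{2r+2}/Q+R^{2r+1}/P\big)P^{N-2r}.
$$
We choose first $R$ and then $Q$.
\end{proof}

\subsection{Singular Series}
By Lemma \ref{tail}, the image of $\omega(z)\,dz$ under $F$ has the continuous density
$$
\mathfrak J(\omega,\mu)=\int_{\R^r}I_\omega(\gamma,0)\,e(-\gamma\cdot\mu)\,d\gamma\ll1.
$$
We now count solutions in a non-singular residue class modulo the number $W$ of (\ref{W}). As in the $W$-trick of B. Green \cite{G}, this makes the singular series almost constant.

\begin{prop}\label{count}
Let $\varepsilon>0$, let $w$ be large in terms of $\varepsilon$, and let $P$ be large in terms of $w$ and $\varepsilon$. Suppose that $b\in\Z^N$ and $\lambda\in\Z^r$ satisfy $F(b)\equiv\lambda\pmod{2W}$, and that the linear forms $z\mapsto(b_i-b_j)\cdot(z_i-z_j)$, $ij\in E(H)$, are linearly independent modulo each prime $p\mid W$. Then for all $\omega\in\mathcal W$,
$$
\Bigg|\Big(\frac WP\Big)^N\Big(\frac{P^2}{2W}\Big)^r\sum_{\substack{x\equiv b\ (\mathrm{mod}\ W)\\F(x)=\lambda}}\omega(x/P)-\mathfrak J(\omega,\lambda/P^2)\Bigg|\le\varepsilon.
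$$
\end{prop}

\begin{proof}
Let $S'(\alpha)$ be the part of $S_\omega(\alpha,0)$ with $x\equiv b\pmod W$. Detecting the congruence by characters, we find that $|S'(\alpha)|\le P^N\sigma(\alpha)$. For fixed $R$ and $W$, splitting into classes modulo $qW$ and passing to Riemann sums gives
$$
S'(a/q+\gamma/P^2)=(P/W)^NE'(q,a)I_\omega(\gamma,0)+o(P^N)
$$
on $\mathfrak M(R)$, where $E'(q,a)=q^{-N}\sum_{z\bmod q}e(a\cdot F(b+Wz)/q)$. Using characters again, we have $|E'(q,a)|\le\gcd(q,W)^NE^*(q,a)$. We let $P\to\infty$ and then $R\to\infty$. By Lemma \ref{tail}, the sum in the proposition is
$$
(P/W)^NP^{-2r}\big(\mathfrak S\,\mathfrak J(\omega,\lambda/P^2)+o(1)\big),\qquad\mathfrak S=\sum_q\sum_aE'(q,a)e(-a\cdot\lambda/q),
$$
uniformly in $\omega$, $b$ and $\lambda$.

The series $\mathfrak S$ converges absolutely, so it is the product of the $p$-adic densities of the system $F(b+Wz)=\lambda$. The primes $p>w$ together contribute
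$$
1+O\Big(\sum_{q>w}\sum_aE^*(q,a)\Big),
$$
which tends to $1$ as $w\to\infty$. For $p\le w$, write the equation belonging to the edge $ij$ as
$$
2W\Big(\frac{|b_i-b_j|^2-\lambda_{ij}}{2W}+(b_i-b_j)\cdot(z_i-z_j)+\frac W2|z_i-z_j|^2\Big)=0.
$$
The expressions in brackets have integer coefficients. Since $p$ divides $W/2$, they reduce modulo $p$ to an affine map of rank $r$. By Hensel's lemma they have exactly $p^{k(N-r)}$ common zeros modulo $p^k$. The $p$-adic density is thus $|2W|_p^{-r}$, and the product of these densities over $p\le w$ is $(2W)^r$.
\end{proof}

Proposition \ref{count} also holds when $H$ has no edges, in which case it is a statement about Riemann sums.

\section{Construction of the embedding}\label{sec proof}

We first treat finite graphs and uniformly distributed sets. Let $\rho_0,\ldots,\rho_{\Delta+1}$ and $c_0$ be as in Lemma \ref{real}.

\begin{prop}\label{embed}
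There are $W,K,P_1\in\mathbb N$ and $\rho'>0$, depending only on $d,\Delta,\delta,\eta$, with the following property. Let $P\ge P_1$ and $\delta'\in[\delta,1]$, and suppose that $f=1_A-\delta'$ is $K$-uniform at scale $P$. Let $(G,p)$ be a finite $(P,\eta)$-proper framework of maximum degree at most $\Delta$, and let $\lambda_{uv}\in2W\Z$ satisfy $\big|\lambda_{uv}-|p_u-p_v|^2\big|\le\rho_0P^2$. Then there are $x_v\in A$ with $|x_v-p_v|\le\eta P$ and $|x_u-x_v|^2=\lambda_{uv}$ $(uv\in E)$. They may be taken to be distinct if $|V|\le\rho'P^{d-2\Delta}$.
\end{prop}

The proof takes four steps. We put
$$
n_0=(\Delta+1)^\Delta,\qquad\tau=\delta c_0/2,\qquad\varepsilon=\tau^{n_0+2}/(64n_0^2).
$$
The number $W$ is chosen in Step 2 and $K$ in Step 3, and $P$ is large in terms of both.

\subsection*{Step 1: Definition of the weights}
Colour $G$ as in Section \ref{sec reg}, and take the vectors $b_v$ from Lemma \ref{residues}. Take $\phi_v$ and $J_v$ from Lemma \ref{real}, with $\pi_v=p_v/P$ and $\mu_{uv}=\lambda_{uv}/P^2$. Given points $x_u\in\Z^d$ $(u\in N^-(v))$, define
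$$
Y_v(x)=\{y\in\Z^d:|y-x_u|^2=\lambda_{uv}\ \text{for all }u\in N^-(v)\}.
$$
We also set
$$
\psi_v(y)=\phi_v(y/P)\,1_{y\equiv b_v\ (\mathrm{mod}\ W)},\qquad n_v=(P/W)^d(2W/P^2)^{|N^-(v)|},
$$
and
$$
X_v(x)=\frac1{n_v}\sum_{y\in Y_v(x)}\psi_v(y),\qquad Z_v(x)=\frac1{n_v}\sum_{y\in Y_v(x)\cap A}\psi_v(y).
$$

An \emph{ancestor} of $v$ is a vertex other than $v$ that can be reached from $v$ along a path of decreasing colours. Every vertex has fewer than $n_0$ ancestors, and is an ancestor of fewer than $n_0$ vertices. Fix $v$, and let $U$ be its set of ancestors. Then $N^-(u)\subseteq U$ for all $u\in U\cup\{v\}$. For $x\in(\Z^d)^U$ we put
$$
\nu(x)=\prod_{u\in U}n_u^{-1}\psi_u(x_u)\,1_{x_u\in Y_u(x)}.
$$

\subsection*{Step 2: The variance of $X_v$}
We claim that
\begin{equation}\label{var1}
\sum_x\nu(x)\big(X_v(x)-J_v(x/P)\big)^2\le\varepsilon.
\end{equation}
Let $H_0$ and $H_1$ be the subgraphs of $G$ induced on $U$ and on $U\cup\{v\}$. Let $H_2$ be obtained from $H_1$ by adding a second copy of $v$, joined to $N^-(v)$ and carrying the same data as $v$. These graphs have at most $n_0+1$ vertices and maximum degree at most $\Delta+1$.

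On expanding the square in (\ref{var1}), we obtain the normalized counts of Proposition \ref{count} for $H_2$, $H_1$ and $H_0$, with coefficients $1$, $-2$ and $1$. The weights are $\prod_{u\in U}\phi_u(z_u)$ multiplied by
$$
\phi_v(y)\phi_v(y'),\qquad\phi_v(y)J_v(z),\qquad J_v(z)^2
$$
respectively. By Lemma \ref{real} they lie in families $\mathcal W$ that depend only on $d,\Delta,\eta$.

Assign each edge to its endpoint of larger colour. The Jacobian matrix of $F$ then becomes block triangular. Hence Lemma \ref{residues} gives the hypotheses of Proposition \ref{count}, and Lemma \ref{real} shows that $F$ is a submersion on the support of each weight. Integrating first over $y$ and $y'$, we see that the three singular integrals are equal. Only finitely many graphs occur, so we can fix $w$, and with it $W$, such that Proposition \ref{count} applies to all of them with error $\varepsilon/4$. This proves (\ref{var1}).

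\subsection*{Step 3: Comparison of $Z_v$ with $X_v$}
We claim that
\begin{equation}\label{var2}
\sum_x\nu(x)\big(Z_v(x)-\delta'X_v(x)\big)^2\le\varepsilon.
\end{equation}
As in \cite{LM2}, we use translation invariance and Plancherel's theorem. In this step implicit constants may depend on $W$. Let $f_v=f\psi_v$ and $\widehat{f_v}(\xi)=\sum_yf_v(y)e(-\xi\cdot y)$. Given $Q\in\mathbb N$, let $K$ be a large multiple of $W\cdot Q!$. The uniformity of $f$ then gives
\begin{equation}\label{fourier}
|\widehat{f_v}(\xi)|\le P^d/K\qquad(\xi\in\mathfrak N(Q)).
\end{equation}
If $U$ is empty, the case $\xi=0$ proves (\ref{var2}) for large $K$. We therefore assume that $U$ is not empty.

Let $N$ and $r$ refer to $H_2$, and let $\mathcal R\subseteq(\Z^d)^U$ be the set of solutions of the equations belonging to $H_0$. The left side of (\ref{var2}) is
$$
\ll P^{2r-N}\sum_{\substack{x\in\mathcal R\\|x_u|\le2P\ (u\in U)}}\Big|\sum_{y\in Y_v(x)}f_v(y)\Big|^2.
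$$
Translating all the $x_u$ by $s\in\Z^d$ preserves $\mathcal R$, and translates $Y_v(x)$ by $s$. We average over $|s|\le P$ and enlarge the ranges of summation. The last expression is then
\begin{align*}
&\ll P^{2r-N-d}\sum_{x\in\mathcal R}\ \prod_{u\in U}\phi\Big(\frac{x_u}{6P}\Big)\sum_{s\in\Z^d}\Big|\sum_{y\in Y_v(x)}f_v(y+s)\Big|^2\\
&=P^{2r-N-d}\int_{\T^d}|\widehat{f_v}(\xi)|^2\mathcal M(\xi)\,d\xi,
\end{align*}
where
$$
\mathcal M(\xi)=\sum_{x\in\mathcal R}\ \prod_{u\in U}\phi\Big(\frac{x_u}{6P}\Big)\sum_{y,y'\in Y_v(x)}e\big(\xi\cdot(y-y')\big).
$$
Here $|y|,|y'|\le9P$, so we may insert the factor $\phi(y/(18P))\phi(y'/(18P))$. Thus $\mathcal M(\xi)$ is the sum in Proposition \ref{twist} for the graph $H_2$, with $\beta=(0,\ldots,0,\xi,-\xi)$.

Given $\varepsilon'>0$, choose $Q$ as in that proposition. We have $\int|\widehat{f_v}|^2\ll P^d$, and $\mathfrak N(Q)\subseteq\T^d$ has measure $O(Q^{2d+1}P^{-d})$. By (\ref{fourier}), the left side of (\ref{var2}) is
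$$
\ll\varepsilon'+Q^{2d+1}K^{-2}.
$$
We choose $\varepsilon'$ small and then $K$ large, and (\ref{var2}) follows.

\subsection*{Step 4: The random embedding}
Attach to the vertices independent random labels, uniformly distributed in $[0,1]$, and treat the vertices in order of increasing colour. We \emph{place} $v$ if all of $N^-(v)$ has been placed and $Z_v(x)\ge\tau$. In that case we use the label of $v$ to choose $x_v=y\in Y_v(x)\cap A$ with probability $\psi_v(y)/(n_vZ_v(x))$. Let $\mathcal E_v$ be the event that all of $N^-(v)$ has been placed but $Z_v(x)<\tau$. If no $\mathcal E_v$ occurs, then every vertex is placed, all the equations hold, and $|x_v-p_v|\le\eta P$.

The probability that the ancestors of $v$ are placed at a given $x\in(\Z^d)^U$ is at most $\tau^{-n_0}\nu(x)$. On $\mathcal E_v$ all these ancestors are placed, and $\delta'J_v(x/P)-Z_v(x)\ge\tau$ because $\delta'J_v(x/P)\ge2\tau$. By (\ref{var1}) and (\ref{var2}),
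$$
\Pr(\mathcal E_v)\le\tau^{-n_0-2}\sum_x\nu(x)\big(Z_v(x)-\delta'J_v(x/P)\big)^2\le4\varepsilon\tau^{-n_0-2}=\frac1{16n_0^2}.
$$

Put $\rho'=\tau W^{-d}/(16n_0^2)$. If $|V|\le\rho'P^{d-2\Delta}$, we also consider, for $u\ne v$, the event $\mathcal D_{uv}$ that $u$ and $v$ are placed at the same point. Suppose that $c(v)\ge c(u)$, and condition on all labels except that of $v$. This gives
$$
\Pr(\mathcal D_{uv})\le\frac1{\tau n_v}\le\frac{W^d}{\tau P^{d-2\Delta}}\le\frac1{16n_0^2|V|}.
$$

We use the local lemma in the following form \cite[Chapter 19]{MR}. Consider finitely many events, each determined by some of a set of independent variables and each of probability at most $1/8$. Suppose that, for each event, the probabilities of the other events sharing a variable with it have sum at most $1/4$. Then with positive probability none of the events occurs.

Each of our events is determined by at most $2n_0$ labels. Each label is involved in at most $n_0$ events $\mathcal E_v$ and at most $n_0|V|$ events $\mathcal D_{uv}$. The sum in question is therefore at most $2n_0\cdot n_0\cdot2/(16n_0^2)=1/4$. This completes the proof of Proposition \ref{embed}. \qed

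\subsection*{Proof of Theorem \ref{main}}
Take $W$, $K$ and $\rho'$ from Proposition \ref{embed}, and $m_0$ from Lemma \ref{uniform}. Put
$$
m=2Wm_0^2,\qquad\rho=\min(\rho_0,\ \rho'm_0^{-d}).
$$
Given $A$, Lemma \ref{uniform} provides $m_1\mid m_0$ and $\delta'\ge\delta$. For every large $P$ it also provides $t$ such that, with $A'=\{y:t+m_1y\in A\}$, the function $1_{A'}-\delta'$ is $K$-uniform at scale $P/m_1$. None of these choices involves the graph.

If $G$ is finite, we apply Proposition \ref{embed} at scale $P/m_1$ to the set $A'$, the points $p_v/m_1$ and the integers $\lambda_{uv}/m_1^2\in2W\Z$. The images of the resulting points under $y\mapsto t+m_1y$ have the required properties. If $G$ is countably infinite, then each of its finite subgraphs has a solution, and each $x_v$ is confined to the finite set $\{x\in A:|x-t-p_v|\le\eta P\}$. A solution for $G$ follows by compactness. \qed

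\end{document}
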